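# Exact separation of Λ(1405) photoproduction from its p-wave contributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\pi\Sigma$ spectrum in $\gamma p\to K^+\pi\Sigma$ contains $p$-wave contributions, which have so far been computed or subtracted with the help of a model. We show that they can be removed exactly. With a linearly polarized beam, an unpolarized target and the self-analyzing $\Sigma$ decay, the $s$-wave intensity is an explicit rational function of the measured angular coefficients. The formula allows arbitrary $J=1/2$ and $J=3/2$ $p$-waves outside an explicit exceptional set, and it also yields the $s$–$p$ phases. We prove that neither polarization can be dropped, and that generic uniqueness persists for any finite number of partial waves. For amplitudes of the chiral unitary type with a $\Sigma(1385)$ $p$-wave, we derive a closed formula for the isoscalar $\pi\Sigma$ phase shift below the $\bar KN$ threshold, relative to the $\Sigma(1385)$ phase and up to a sign. All results are analytic; no data are analyzed.

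## I. Introduction

The $\Lambda(1405,1/2^-)\equiv\Lambda^*$ lies below the $\bar KN$ threshold, so its properties, including the proposed two-pole structure [1], must largely be inferred from production reactions. Photoproduction was studied in the chiral unitary model in Ref. [2]. Nam and Jido [3] added the $p$-wave resonance $\Sigma(1385,3/2^+)\equiv\Sigma^*$ and found that it changes the $\pi\Sigma$ spectrum considerably, with opposite interference patterns in the two charged channels. Their calculation did not reproduce the LEPS data [4].

Much better spectra now exist from CLAS [5], BGOOD [6] and GlueX [7], and the $\Lambda^*$ spin and parity have been measured [8]. The $p$-wave is treated at present as follows:

- In experiment, the $\Sigma^*$ yield is measured in $\pi^0\Lambda$, scaled by branching ratios and subtracted incoherently [5]. This does not remove nonresonant or isoscalar $p$-waves.
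- In theory, the spectra are described mainly by $s$-wave rescattering with a model for the production vertex [9,10]. Bruns [11] has extended the unitary, gauge-invariant formalism to $p$-waves, but their size is still model input.

In the present work we determine the $s$- and $p$-waves from observables alone. The closest results concern complete experiments in two-meson photoproduction. Without a partial-wave truncation, the minimal complete sets of Ref. [12] contain 16 observables, one of which needs beam, target and recoil polarization together. Ref. [13] truncates in the total angular momentum and discusses a discrete ambiguity. Ref. [14] studies uniqueness for two spinless mesons. To our knowledge, neither a closed inversion formula nor a uniqueness theorem has been given for a meson–baryon subsystem produced on an unpolarized target.

Several ideas come from earlier work. Moments of the hyperon polarization were introduced by Byers and Fenster [15]. Ambiguities were related to polynomial factors by Barrelet [16], and irreducibility is the standard source of uniqueness in multidimensional phase retrieval [17]. Measuring a phase shift through $s$–$p$ interference follows Pais and Treiman [18].

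Section II defines the amplitude and the observables. Section III derives the inversion formula. Section IV treats isospin, the phase shift, the need for both polarizations, and higher waves. Section V summarizes, and the Appendix proves the general uniqueness theorem.

## II. Production amplitude with p-wave contributions

We fix the total energy, the kaon angle and $M_{\pi\Sigma}$, and work in the $\pi\Sigma$ rest frame. The $z$ axis is normal to the production plane and is the spin quantization axis. The pion direction is $\mathbf n=(x,y,z)$.

For a given photon polarization the amplitude is a $2\times2$ matrix $A(\mathbf n)$, with rows labelled by the $\Sigma$ spin and columns by the proton spin. We absorb flux and phase space into $A$. On an unpolarized target one measures

$$\rho(\mathbf n)=AA^\dagger=\tfrac12 I(\mathbf n)\,[1+\mathbf P(\mathbf n)\cdot\boldsymbol\sigma].\tag{1}$$

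The polarization $\mathbf P$ is obtained from $\Sigma^+\to p\pi^0$, or from $\Sigma^0\to\Lambda\gamma$ followed by $\Lambda\to p\pi^-$. Since $\rho$ is linear in the photon density matrix, a partially polarized beam of adjustable orientation suffices.

The $\ell$ wave is the part of $A$ made of spherical harmonics of degree $\ell$. Different waves do not interfere in the angular average $\langle I\rangle$ (see also Ref. [11]), but they do within a limited acceptance. The quantity we want is the $s$-wave spectrum

$$S=\mathrm{tr}\,\langle A\rangle\langle A\rangle^\dagger .$$

The change $A\to AU$, with $U$ constant and unitary, is unobservable. It alters no partial-wave intensity and no interference term.

Let the photon be polarized parallel or perpendicular to the production plane. Reflection in that plane gives $A(x,y,-z)=\pm\sigma_zA(x,y,z)\sigma_z$, with opposite signs for the two cases. Replacing $A$ by $A\,i\sigma_x$ reverses the sign, so we take it positive. The most general amplitude with $\ell\le1$ is then

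$$A=\begin{pmatrix}f_1&g_1z\\ g_2z&f_2\end{pmatrix},\qquad f_k=a_k+u_kx+v_ky,\tag{2}$$

with eight complex constants, and $S=|a_1|^2+|a_2|^2$. The $p$-wave is pure $J=3/2$ when $\langle(\boldsymbol\sigma\cdot\mathbf n)A\rangle=0$, that is, when

$$g_2=u_1+iv_1,\qquad g_1=-u_2+iv_2.\tag{3}$$

We do not impose Eq. (3) unless stated.

Put $\xi=(1,x,y)^T$ and $\eta=\mathrm{diag}(1,-1,-1)$, so that $z^2=\xi^T\eta\,\xi$. We identify a linear function with its coefficient vector, $f(\xi)=f^T\xi$, and allow any $\xi\in\mathbb R^3$ as its argument. Components are labelled $0,x,y$, and the "spatial block" of a $3\times3$ matrix is its $x,y$ part. The data take the form

$$\rho_{kk}=\xi^TR_k\,\xi,\qquad \rho_{12}=z\,h(\xi).\tag{4}$$

They consist of two real symmetric matrices $R_1,R_2$ and one complex vector $h$. With $\gamma_k=|g_k|^2$, $F=\bar g_2f_1$ and $G=g_1\bar f_2$, Eq. (2) gives

$$R_k=\mathrm{Re}\,f_kf_k^\dagger+\gamma_k\eta,\qquad h=F+G,\tag{5}$$

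$$S=(R_1+R_2)_{00}-\gamma_1-\gamma_2.\tag{6}$$

The first term in Eq. (6) is the intensity for pions emitted along the normal. The problem is therefore to find $\gamma_1$ and $\gamma_2$.

We call a property *generic* if it holds outside the zero set of a nonzero polynomial in the real and imaginary parts of the amplitudes. A *real quaternion* is a real combination of $1$ and the matrices $i\sigma_j$.

## III. s-wave spectrum for γp → K⁺πΣ via polarization observables

From the data we form

$$\nu=\mathrm{Re}\,h\times\mathrm{Im}\,h,\qquad r_k=\nu^TR_k\nu,\qquad w=(r_2R_1-r_1R_2)\,\nu .\tag{7}$$

**Theorem 1.** *Every amplitude (2) that reproduces the data (4) has the following properties.*

*(a) Each $\gamma_k$ is an endpoint of the interval of $\gamma$ on which $R_k-\gamma\eta$ is positive semidefinite. Hence $S$ never has more than four possible values.*

*(b) If $w\ne0$, then $\gamma_k=\kappa r_k$ and*

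$$\boxed{\,S=(R_1+R_2)_{00}-\kappa\,(r_1+r_2),\qquad \kappa=\frac{r_1r_2}{|h\times w|^2/|\nu|^2+r_1r_2\,\nu^T\eta\,\nu}\,}\tag{8}$$

*Moreover, $A$ is unique up to one constant phase for each column.*

*(c) Suppose that $h(\xi)$ is a nonzero constant, and that the spatial blocks of $R_1$ and $R_2$ are equal and nonzero. Define the linear function $\tau=(\rho_{11}-\rho_{22})/|h|$ and the matrices $\bar R=(R_1+R_2)/2$ and $H=\eta+\tau\tau^T/4$. From their $x$ and $y$ rows form*

$$c_0=\bar R_x\times\bar R_y,\qquad c_1=\bar R_x\times H_y+H_x\times\bar R_y,\qquad c_2=H_x\times H_y .$$

*If $c_1\times c_2\neq0$, then $S$ is given by Eq. (6) with*

$$\gamma_1=\gamma_2=\frac{(c_0\times c_2)\cdot(c_1\times c_2)}{|c_1\times c_2|^2}.\tag{9}$$

*Proof.* (a) By Eq. (5), $R_k-\gamma_k\eta$ is positive semidefinite and has a null vector $e$. The interval is compact because $\eta$ is indefinite. If $\gamma_k$ were an interior point, positivity on both sides would force $e^T\eta e=0$. Then $e$ would be a null vector throughout the interval. This is impossible, since $\det(R_k-\gamma\eta)$ is a nonzero cubic polynomial in $\gamma$.

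(b) Equation (5) implies

$$\mathrm{Re}\,FF^\dagger=\gamma_2(R_1-\gamma_1\eta),\qquad \mathrm{Re}\,GG^\dagger=\gamma_1(R_2-\gamma_2\eta).\tag{10}$$

The terms in $\eta$ cancel in the difference:

$$\gamma_2R_1-\gamma_1R_2=\mathrm{Re}\,(FF^\dagger-GG^\dagger).\tag{11}$$

Put $\varphi=F(\nu)$. Since $h(\nu)=0$, we have $G(\nu)=-\varphi$. Applying Eq. (11) to $\nu$ gives

$$(\gamma_2R_1-\gamma_1R_2)\,\nu=\mathrm{Re}(\bar\varphi h).$$

The scalar product with $\nu$ yields $\gamma_2r_1=\gamma_1r_2$. As $w\neq0$, both $\nu$ and $(r_1,r_2)$ are nonzero. Thus $\gamma_k=\kappa r_k$, and $\kappa\ne0$ because $h\neq0$.

It follows that $\kappa w=\mathrm{Re}(\bar\varphi h)$, so $\varphi\ne0$. The vector product with $h$ gives

$$\kappa\,h\times w=-i\varphi\,\nu.\tag{12}$$

We now compute $|\varphi|^2$ from Eq. (12) and from the first of Eqs. (10):

$$\kappa^2\,|h\times w|^2/|\nu|^2=|\varphi|^2=\kappa\,r_1r_2\,(1-\kappa\,\nu^T\eta\,\nu).$$

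Hence $r_1r_2\neq0$. Dividing by $\kappa$ gives Eq. (8), with a nonzero denominator.

For the amplitudes, note that $\gamma_1$, $\gamma_2$ and $\varphi$ are now known. Applying the first of Eqs. (10) to $\nu$ fixes $\mathrm{Re}(\bar\varphi F)$. Two solutions therefore differ by $\delta F$ with $\bar\varphi\,\delta F=im$, where $m$ is real.

With $G=h-F$, Eq. (11) requires $\mathrm{Re}(\delta F\,h^\dagger+h\,\delta F^\dagger)=0$. This reads $mt^T+tm^T=0$ with $t=\mathrm{Im}(\bar\varphi h)$. Since $\nu\ne0$ implies $t\ne0$, we get $m=0$. Finally, $f_1=F/\bar g_2$ and $f_2=\bar G/\bar g_1$, and only the phases of $g_1$ and $g_2$ remain free. These are the column phases.

(c) Multiply $F$, $G$ and $h$ by a common phase so that $h>0$. The spatial parts of $F$ and $G$ are opposite. The spatial block of Eq. (11) then gives $\gamma_1=\gamma_2\equiv\gamma$, and $\gamma\neq0$ because $h\ne0$.

The rest of Eq. (11) gives $\mathrm{Re}\,F=(h+\gamma\tau)/2$. Substituting this in Eq. (10), we obtain

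$$(\mathrm{Im}\,F)(\mathrm{Im}\,F)^T=\gamma(\bar R-\gamma H)-\tfrac14h^2\,\mathrm{diag}(1,0,0).$$

The left side has rank at most one, so the $x$ and $y$ rows of $\bar R-\gamma H$ are parallel. This says $c_0-\gamma c_1+\gamma^2c_2=0$. The vector product with $c_2$ gives Eq. (9). ∎

Case (b) is the generic one, whether or not $J=1/2$ $p$-waves are present. To see this, take $f_1=i+x$, $f_2=-iy$ and $g_1=g_2=1$, which obey Eq. (3). Then

$$R_1=\mathrm{diag}(2,0,-1),\qquad R_2=\mathrm{diag}(1,-1,0),\qquad h=(i,1,i).$$

We find $\nu=(1,0,-1)$, $r_1=r_2=1$ and $w=(1,0,1)\ne0$. Equation (8) returns $\kappa=1$ and the correct value $S=1$.

Case (c) covers an important situation that (b) misses. Suppose that the whole $p$-wave is a real quaternion times one phase, as it is for a single resonance with a real production vertex. After that phase is removed, $u_2=\bar u_1$, $v_2=\bar v_1$ and $g_1=-\bar g_2$. Hence $h=\bar g_2(a_1-\bar a_2)$ is constant and the spatial blocks agree.

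For a forward kaon, the amplitude of Ref. [3] has this structure:

$$A=\alpha\,i\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\hat{\mathbf k}_\gamma)+\beta\,[\,2\,\mathbf n\cdot\boldsymbol\epsilon-i\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\epsilon)\,].\tag{13}$$

Take $\boldsymbol\epsilon=\hat{\mathbf x}$, $\hat{\mathbf k}_\gamma=\hat{\mathbf y}$ and $\beta=1$. Then $h=-2\,\mathrm{Im}\,\alpha$, $H=\mathrm{diag}(1,3,-1)$, $\bar R_x=(0,3,0)$ and $\bar R_y=(\mathrm{Re}\,\alpha,0,0)$. Therefore

$$c_0\times c_2=c_1\times c_2=(0,\,9\,\mathrm{Re}\,\alpha,\,0).$$

Equation (9) gives $\gamma=1$ and the correct value $S=2|\alpha|^2$, unless the $s$–$p$ phase is a multiple of $\pi/2$. The conditions of (c) are thus generic within the single-phase class. They are conditions on the data, so the $p$-wave structure need not be assumed in advance.

## IV. Analytic results

We first separate the isospin components. Let $A^0$ and $A^\pm$ refer to $\pi^0\Sigma^0$ and $\pi^\mp\Sigma^\pm$. In the isospin limit, with the isotensor amplitude neglected, $A^0$ is isoscalar. Phases can be chosen so that $A^\pm=A^0\pm A^{(1)}$, where $A^{(1)}$ is isovector [2]. The three spin-summed distributions then measure

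$$C(\mathbf n)\equiv I^0+\tfrac14(I^+-I^-)=\mathrm{Re}\,\mathrm{tr}\,A^0A^{+\dagger}.\tag{14}$$

Theorem 1(b) gives $A^0$ and $A^+$ up to column phases. The two relative phases enter Eq. (14) as $C=\mathrm{Re}\sum_ke^{i\theta_k}j_k(\mathbf n)$, where $j_k$ is the scalar product of the $k$th columns. They are fixed if the four functions $\mathrm{Re}\,j_k$ and $\mathrm{Im}\,j_k$ are linearly independent. This holds generically, because $A^+=\mathrm{diag}(1,y)$ and $A^0=(1+ix)\,\mathbb 1$ give the functions $1,x,y,xy$.

Thus all isoscalar and isovector $s$- and $p$-waves, including the $\Lambda^*$–$\Sigma^*$ relative phases, are generically determined. The $\Sigma^-$ polarization, which is hard to measure, is not needed.

Next we relate these phases to $\pi\Sigma$ scattering, which requires dynamical assumptions. In the model of Ref. [3] the kaon is a spectator and the production kernels are real quaternions. Below the $\bar KN$ threshold, Watson's theorem [19] then gives the isoscalar $s$-wave the elastic phase shift $\delta_0$. The $p$-wave is isovector and carries the phase $\delta_*$ of the $\Sigma^*$ propagator. We keep only these features.

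**Theorem 2.** *Suppose that $A^0$ is $e^{i\delta_0}$ times a nonzero constant real quaternion, and that the $p$-wave of $A^+$ is $e^{i\delta_*}$ times a real quaternion function. The isovector $s$-wave and all magnitudes are arbitrary. Write $C=C_0+C_xx+C_yy$ and $\mathbf C=(C_x,C_y)^T$. For the $\pi^-\Sigma^+$ channel, let $R_s$ be the spatial block of $R_1+R_2$, and put $\gamma=\gamma_1+\gamma_2$ and $N=R_s+\gamma\mathbb 1$. If $\det N\ne0$, then*

$$\boxed{\;\cos^2(\delta_0-\delta_*)=\frac{\mathbf C^TN^{-1}\mathbf C}{I^0}\;}\tag{15}$$

*If in addition the $p$-wave is pure $J=3/2$, then*

$$\gamma=\tfrac13\Big[2\sqrt{(\mathrm{tr}R_s)^2-3\det R_s}-\mathrm{tr}R_s\Big],\tag{16}$$

*and no $\Sigma$ polarization is needed.*

*Proof.* We have $A^0=e^{i\delta_0}\mathrm{diag}(c,\bar c)$. The coefficients of $x$ and $y$ in $A^+$ are $e^{i\delta_*}\mathrm{diag}(u,\bar u)$ and $e^{i\delta_*}\mathrm{diag}(v,\bar v)$. Regard $c,u,v$ as vectors in $\mathbb R^2$. Then $I^0=2|c|^2$, $N$ is twice the Gram matrix of $u$ and $v$, and

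$$\mathbf C=2\cos(\delta_0-\delta_*)\,(c\cdot u,\;c\cdot v)^T.$$

If $\det N\neq0$, then $u$ and $v$ form a basis. Hence $\mathbf C^TN^{-1}\mathbf C=2|c|^2\cos^2(\delta_0-\delta_*)$, which is Eq. (15).

Under Eq. (3), $\gamma=2|u+iv|^2=\mathrm{tr}N\pm2\sqrt{\det N}$. Squaring and inserting $N=R_s+\gamma\mathbb 1$ gives

$$3\gamma^2+2\gamma\,\mathrm{tr}R_s+4\det R_s-(\mathrm{tr}R_s)^2=0.$$

The product of the roots is nonpositive, so a positive $\gamma$ is the larger root. If $\gamma=0$, the other root is $-\tfrac23\mathrm{tr}N<0$. Equation (16) follows in both cases. ∎

Given the $\Sigma^*$ phase, Eq. (15) fixes $\delta_0$ modulo $\pi$, up to the sign of $\delta_0-\delta_*$. The couplings, subtraction constants and form factors on which the model spectra depend do not appear in it.

We now return to general $p$-waves and ask whether less information could suffice. If only $I(\mathbf n)=\xi^TR\,\xi$ is measured, the possible values of $S$ are exactly

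$$S=R_{00}-\gamma,\qquad \gamma\ge0,\qquad R-\gamma\eta\ \text{positive semidefinite}.\tag{17}$$

Necessity follows from Eq. (5). Sufficiency holds because every positive semidefinite real $3\times3$ matrix can be written as $\mathrm{Re}(f_1f_1^\dagger+f_2f_2^\dagger)$. For an isotropic distribution, Eq. (17) allows every $S$ between $0$ and $I$. Adding just one of the two polarizations still leaves a continuum.

**Theorem 3.** *Let the target be unpolarized and the amplitude generic with $\ell\le1$. In each of the following experiments, the data are reproduced exactly by amplitudes whose polarization-averaged $S$ fills an open interval:*

*(i) an unpolarized beam, with full $\Sigma$ polarimetry;*

*(ii) arbitrary beam polarizations, without $\Sigma$ polarimetry.*

*Proof.* In (i), we collect the amplitudes (2) for the two linear polarizations, so that $f_k$ and $g_k$ take values in $\mathbb C^2$. Up to normalization the data are

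$$\rho_{kk}=\|f_k\|^2+z^2\|g_k\|^2,\qquad \rho_{12}=z\,(g_2^\dagger f_1+f_2^\dagger g_1).\tag{18}$$

In (ii), the data are $\mathrm{tr}\,A_kA_l^\dagger$, where $A_1$ and $A_2$ belong to the two linear polarizations and no columns are exchanged. Let $f_1$ and $zg_1$ collect the diagonal and off-diagonal entries of $A_1$. Let $zg_2$ and $f_2$ collect those of $A_2$. The data again have the form (18). In both cases Eq. (6) holds with $\gamma_k=\|g_k\|^2$.

Choose bases in which

$$g_2=(\sqrt{\gamma_2},0),\quad f_1=(F/\sqrt{\gamma_2},\,p_1),\quad g_1=(\sqrt{\gamma_1},0),\quad f_2=(\bar G/\sqrt{\gamma_1},\,p_2).$$

The data then require $G=h-F$ and

$$R_1-\gamma_1\eta-\frac{\mathrm{Re}\,FF^\dagger}{\gamma_2}=\mathrm{Re}\,p_1p_1^\dagger,\qquad R_2-\gamma_2\eta-\frac{\mathrm{Re}\,GG^\dagger}{\gamma_1}=\mathrm{Re}\,p_2p_2^\dagger .$$

Generically the right sides have rank two, their null vectors $e_1,e_2$ are independent, and $F(e_1)G(e_2)\ne0$. Near such a point, suitable $p_k$ exist exactly when the determinants of both left sides vanish.

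The variations of these determinants with respect to $F$ are nonzero multiples of $\mathrm{Re}[\overline{F(e_1)}\,\delta F(e_1)]$ and $\mathrm{Re}[\overline{G(e_2)}\,\delta F(e_2)]$. These are linearly independent. By the implicit function theorem, any small change of $\gamma_1$ and $\gamma_2$ can be compensated by a change of $F$. Equation (6) completes the proof. ∎

Finally, the restriction to $\ell\le1$ is not essential for uniqueness.

**Theorem 4.** *Fix $L\ge1$, and let the photon be polarized circularly, or parallel or perpendicular to the production plane. For a generic amplitude $A$ with $\ell\le L$, every amplitude $B$ with $\ell\le L$ and $BB^\dagger=AA^\dagger$ equals $AU$, with $U$ constant and unitary. For $L\geq2$ and the two linear polarizations, this also holds generically among amplitudes $A$ whose $\ell=L$ part is a real quaternion times one phase.*

The proof is given in the Appendix, together with an explicit criterion that can be tested on any fitted amplitude.

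The criterion also accommodates the $K^*(892)$ band of the Dalitz plot. Since $M_{K\pi}^2$ is linear in $\mathbf n$, a pole at a known complex mass gives a known linear denominator $\Delta(\mathbf n)$. If $\Delta A$ is a polynomial, the criterion can be applied to it, with data $|\Delta|^2\rho$, although $A$ then contains infinitely many waves.

## V. Summary and conclusion

We have shown that the $p$-wave contributions to $\Lambda^*$ photoproduction, estimated in a model in Ref. [3], can be separated exactly. Equation (8) gives the $s$-wave spectrum for generic $p$-waves, and Eq. (9) gives it when the $p$-waves share one phase. On an unpolarized target, beam and hyperon polarization together are generically sufficient for any finite number of waves. Either one alone fails already for $\ell\le1$. Under the dynamical assumptions of Theorem 2, the interference with the $\Sigma^*$ also measures the subthreshold $\pi\Sigma$ phase shift.

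These statements concern exact data at fixed energy, kaon angle and invariant mass. We have not estimated the effects of binning or statistics. The formulas lose sensitivity near their exceptional sets, in particular when the $p$-wave is very small. We also offer no dynamical explanation of the LEPS energy dependence. The measurement itself needs only a linearly polarized beam and a reconstructed hyperon decay, both of which are available at GlueX.

## Appendix

Let $\mathcal R=\mathbb C[x_0,x,y,z]/(x_0^2-x^2-y^2-z^2)$, and let $Q$ be the corresponding smooth projective quadric. A function on the sphere with $\ell\le d$ extends uniquely to a form of degree $d$ in $\mathcal R$. A bar conjugates coefficients, and $A^\ddagger=\bar A^T$. Thus $\rho=AA^\ddagger$ extends to $Q$. Put $D=\det A$.

We use two standard facts [20].

- The ring $\mathcal R$ is normal and Cohen–Macaulay. Hence an ideal generated by two forms with no common curve on $Q$ has no embedded primes.
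- By Bertini's theorem, the general member of a linear system on $Q$ with no fixed component and a two-dimensional image is irreducible and reduced.

**Criterion.** *Suppose that:*

1. *$D=0$ defines an irreducible reduced curve $Z$ on $Q$, and $\bar D$ is not proportional to $D$.*
2. *$\bar D=\lambda D+x_0^jE$ for a constant $\lambda$, an integer $0\le j<L$ and a form $E$, and the matrix $\rho$ is nonzero at every common zero of $D$ and $E$ on $Q$.*

*Then $BB^\ddagger=\rho$, with $B$ of degree $L$, implies $B=AU$ with $U$ constant and unitary.*

*Proof.* Put $D'=\det B$. From $D'\bar D'=D\bar D$ and condition 1, $D'$ is proportional to $D$ or to $\bar D$.

Suppose $D'\propto D$. In the identity

$$A^{-1}B=A^\ddagger(B^\ddagger)^{-1},$$

the left side can have poles only on $Z$, and the right side only on $\bar Z\ne Z$. Its entries are therefore rational functions on $Q$ without poles, hence constants. The constant matrix is unitary because $BB^\ddagger=AA^\ddagger$.

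Suppose instead $D'\propto\bar D$, and put $W=\mathrm{adj}(A)B$. Up to sign, each entry of $W$ is a determinant $[a,b]$ of a column $a$ of $A$ and a column $b$ of $B$. For any column $r$ of $\rho$, Cramer's rule gives

$$[a,b]\,r=[r,b]\,a+[a,r]\,b .$$

The column $r$ is a combination of the columns of $A$, and also of those of $B$. So $D$ divides $[a,r]$ and $\bar D$ divides $[r,b]$. Every entry of $W$ times every entry of $\rho$ therefore lies in the ideal $(D,\bar D)\subset(D,E)$.

By condition 1, $D$ is prime and does not divide $E$. The associated primes of $(D,E)$ thus correspond to the finitely many points $D=E=0$. By condition 2, some linear combination of the entries of $\rho$ vanishes at none of them, so it is not a zero divisor modulo $(D,E)$. Consequently

$$W=DX+EY,$$

with $X$ constant and $Y$ of degree $j$.

Multiplying by $A$ gives $DB=DAX+E\,AY$, so $D$ divides $AY$. But $AY$ has degree $L+j<2L$, so $AY=0$. Then $B=AX$ and $D'\propto D$, a contradiction. ∎

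*Proof of Theorem 4.* For the two linear polarizations, $A$ has the form (2), where now $f_k$ and $g_k$ are forms of degrees $L$ and $L-1$ in $x_0,x,y$. We call such matrices reflection symmetric.

We complexify the parameter space by replacing $A^\ddagger$ with a second matrix $\tilde A$. There are two classes.

- In the unrestricted class, $A$ and $\tilde A$ are independent and reflection symmetric. We take $j=\lambda=0$.
- In the single-phase class, we remove the phase and use the fact that real quaternions obey $q^\dagger=\mathrm{adj}\,q$. Then $\tilde A=\mathrm{adj}A+x_0K$, where $A$ and $K$ are arbitrary reflection-symmetric matrices of degrees $L$ and $L-1$. We take $j=\lambda=1$, so that $E=\mathrm{tr}(AK)+x_0\det K$.

In each class the physical pairs, $\tilde A=A^\ddagger$, are Zariski dense. Conditions 1 and 2 are Zariski open. It therefore suffices to verify them for general complex pairs.

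For condition 1, fix $f_1$ and $g_2$ so that $f_1$ and $z^2g_2$ share no curve. As $f_2$ and $g_1$ vary, $D=f_1f_2-z^2g_1g_2$ runs over a linear system without fixed component. The system contains $f_1$ times every form of degree $L$ in $x_0,x,y$, so its image is two-dimensional. Bertini's theorem applies.

In the first class, $\det\tilde A$ is clearly not proportional to $D$ in general. In the second class, $x_0$ does not divide $D$, so proportionality would require $E=0$, which is not generic.

For condition 2, fix a point of $Q$, with $x_0\neq0$ in the second class.

- If $z\ne0$, the values of $(A,\tilde A)$ range over all pairs of matrices. The equation $A\tilde A=0$ has codimension three there, and these points form a surface.
- If $z=0$, the values range over all diagonal pairs. The equation has codimension two, and these points form a curve.

In both cases the codimension exceeds the dimension of the set of points. For a general pair, $A\tilde A$ therefore vanishes at none of them.

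In the second class the conic $x_0=0$ remains. By the same count, a general $A$ does not vanish on it, while $D$ has finitely many zeros there. Since $L\ge2$, the value of $K$ at each such zero is an arbitrary matrix, or an arbitrary diagonal matrix if $z=0$. Hence $E=\mathrm{tr}(AK)\ne0$ there for general $K$, and $D$ and $E$ have no common zero on the conic.

For circular polarization, $A$ is an arbitrary matrix of degree $L$. The open conditions with $j=0$ are satisfied by the reflection-symmetric pairs just found, so they hold generically. ∎
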